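# Distributed gradient descent with idle nodes: sharp rates and the optimal activation cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakovetić, Bajović, Krejić and Krklec Jerinkić introduced a distributed projected gradient method in which each node works at iteration $k$ with probability $p_k$. We find its sharp convergence rate and give necessary and sufficient conditions for convergence. We allow unbounded constraint sets and nonconvex local costs. We then determine how much work idling can save. At step size $\alpha$, the least number of activations per node that gives accuracy $\varepsilon$ is, in the worst case,
$$\frac{1+o(1)}{2\alpha\mu}\log\big(1+\Theta(\alpha/\varepsilon^2)\big).$$
At $\varepsilon=\alpha$ this is half the cost of the method without idling, and at $\varepsilon=\sqrt\alpha$ it is a vanishing fraction of that cost. We also show that the exponent in the $O(\sqrt\alpha)$ bias of the projected method is optimal, which answers a question of Choi and Kim.

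## 1. Setting and known results

There are $N\ge2$ nodes. They minimize $f=\frac1N\sum_i f_i$ over a nonempty closed convex set $X\subseteq\mathbb R^d$. Each $f_i:\mathbb R^d\to\mathbb R$ has an $L$-Lipschitz gradient. We use one of two assumptions, and write $x^\star$ for the minimizer.

- **(S)** Every $f_i$ is $\mu$-strongly convex.
- **(A)** The average $f$ is $\mu$-strongly convex, and every $f_i$ is $C^2$ near $x^\star$. The $f_i$ may be nonconvex.

Unless stated otherwise, the weight matrix $C$ is symmetric, stochastic and positive definite, and its graph is connected. Put $\theta=\lambda_{\min}(C)\in(0,1)$ and $\gamma=1-\lambda_2(C)>0$.

Fix $x^0\in X^N$, and let the $z_i^k$ be independent Bernoulli$(p_k)$ variables. If $z_i^k=0$, node $i$ is idle and $x_i^{k+1}=x_i^k$. Otherwise
$$x_i^{k+1}=P_X\Big(x_i^k-\sum_j C_{ij}z_j^k(x_i^k-x_j^k)-\frac{\alpha}{p_k}\nabla f_i(x_i^k)\Big).\tag{1}$$
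This is the method of [1]. The case $p_k\equiv1$ is projected distributed gradient descent (DGD). Write $T$ for the DGD map, $x^\bullet$ for its fixed point, and $u_k=1-p_k$.

**Known results for (1).** To my knowledge, the best results are still those of [1]. They assume (S), compact $X$, $\alpha\le\theta/L$ and $\inf p_k>0$.

- If $u_k\to0$, then $x^k\to x^\bullet$ in mean square. If $u_k=O(k^{-1-\zeta})$ with $\zeta>0$, convergence is almost sure [1, Theorem 2].
- If $u_k=\delta^{k+1}$, then $\mathbb E\|x^k-x^\bullet\|=O(k\max\{1-\alpha\mu,\sqrt\delta\}^k)$ [1, Theorem 3].
- Savings are quantified only for quadratics with identity Hessians [1, Section VI-B]. They amount to $O(1/\alpha)$ activations per node, a vanishing fraction of the total.

That paper leaves open the quantification of savings for general costs, the case where only $f$ is strongly convex (its Remark 4), and row-stochastic weights.

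**Later work.** The paper [2] proves similar sufficient conditions for a second-order method and shows savings by simulation. The paper [3] treats more general sporadic updates for unconstrained problems and, at constant step size, proves convergence to a neighborhood of the solution. Contraction analyses of DGD appear in [4], and [5] optimizes upper bounds on its cost over stage-wise step sizes and operating modes.

When only $f$ is strongly convex, Choi [6] shows that the penalty function behind DGD is strongly convex for quadratic $f_i$ and small $\alpha$. Choi and Kim [7] show that projected DGD reaches an $O(\sqrt\alpha)$ neighborhood of $x^\star$. They improve this to $O(\alpha)$ for half-spaces and ask whether $O(\sqrt\alpha)$ is optimal in general.

## 2. New results

**Theorem 1 (sharp convergence).** Let $\inf_kp_k>0$, and assume one of the following.

1. (S) holds and $\alpha\le\theta/L$. Put $\rho=1-\alpha\mu$.
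2. (A) holds and $\alpha$ is sufficiently small. Put $\rho=e^{-\alpha m}$, where $m=\mu-o(1)$ is defined in (5).
3. (S) holds, $C$ is any row-stochastic matrix with $0<C_{ii}<1$, and $\alpha\le\min_iC_{ii}/L$. Put $\rho=1-\alpha\mu$.

Then $T$ has a unique fixed point $x^\bullet$, and the following hold.

**(a)** If $u_k\to0$, then for every $q\ge1$,
$$\mathbb E\|x^k-x^\bullet\|^q=O\Big(\rho^{qk}+\sum_{t<k}\rho^{q(k-1-t)}u_t\Big).$$

**(b)** If $\sum u_k<\infty$, then almost surely $\|x^k-x^\bullet\|=O(\rho^k+\sum_{t<k}\rho^{k-1-t}u_t)$.

**(c)** Suppose that for some $i,j$ with $C_{ij}>0$ we have $x_i^\bullet\in\operatorname{int}X$ and $x_i^\bullet\ne x_j^\bullet$. Then $x^k\to x^\bullet$ in probability if and only if $u_k\to0$, and almost surely if and only if $\sum u_k<\infty$. If $u_k\to0$, then $\mathbb E\|x^{k+1}-x^\bullet\|^q=\Omega(u_k)$.

For $u_k=\delta^{k+1}$ with $\delta\neq\rho$, the expected error is therefore $O(\max\{\rho,\delta\}^k)$. This removes both the square root and the factor $k$ from [1, Theorem 3].

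The rate is sharp. The term $\delta^k$ is forced by (c), and $\rho^k$ is forced in the example of Theorem 2(b) below. In cases 1 and 2 with $X=\mathbb R^d$, the hypothesis of (c) holds unless every $\nabla f_i(x^\star)$ vanishes. Indeed, if all blocks of a fixed point are equal, then all local gradients vanish there.

We now turn to cost. A *schedule* consists of a horizon $K$ and probabilities $p_0,\dots,p_{K-1}\in(0,1]$. It is chosen before the run, possibly at random. It need not be monotone or bounded away from zero. Define
$$\operatorname{Cost}(\alpha,\varepsilon)=\inf\Big\{\mathbb E\sum_{k<K}p_k\ :\ \mathbb E\|x^K-x^\bullet\|^2\le\varepsilon^2\Big\}.$$
This is the least expected number of activations per node. In the next theorem the problem and $x^0$ are fixed, and $\alpha,\varepsilon\to0$ at arbitrary relative speeds. Constants do not depend on $\alpha$ or $\varepsilon$.

**Theorem 2 (optimal cost).**

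**(a)** Under (S) or (A), there is a constant $c_+$ such that
$$\operatorname{Cost}(\alpha,\varepsilon)\le\frac{1+o(1)}{2\alpha\mu}\log\Big(1+\frac{c_+\alpha}{\varepsilon^2}\Big).$$
An explicit schedule achieves this with $K\le(1+o(1))\log(1/\varepsilon)/(\alpha\mu)$, which is the worst-case iteration count of DGD. If $\varepsilon^2\le\alpha$, one can take
$$p_k=\min\{1,\ \alpha^{1/4}e^{\alpha mk/2}\}.\tag{2}$$

**(b)** On any network, let $X=\mathbb R^d$ and $f_i(x)=\frac\mu2\|x-b_i\|^2$, with the $b_i$ not all equal. Start all nodes at a common point other than $x^\star$. Then, for some $c_->0$,
$$\operatorname{Cost}(\alpha,\varepsilon)\ge\frac{\log(c_-\alpha/\varepsilon^2)}{-2\log(1-\alpha\mu)}.$$

**(c)** There is a two-node problem with strongly convex quadratic costs, satisfying (A) with $\mu=1$, for which
$$\operatorname{Cost}(\alpha,\varepsilon)\ge\frac{1-o(1)}{2\alpha}\log\Big(1+\frac{\alpha}{36\varepsilon^2}\Big).$$

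The problem in (b) is the one studied in [1, Section VI-B]. On it, DGD costs $(1+o(1))\log(1/\varepsilon)/(\alpha\mu)$, and no schedule can use asymptotically fewer iterations; see (10). Hence, on every network and for every $\nu>0$,
$$\frac{\operatorname{Cost}(\alpha,\alpha^\nu)}{\text{cost of DGD}}\longrightarrow\max\Big\{0,\ 1-\frac1{2\nu}\Big\}.$$
The schedule $u_k=(1-\alpha\mu)^{2k+2}$ recommended in [1] has $\sum u_k\le1/(2\alpha\mu)$. Its ratio tends to $1$.

**Proposition 3 (two limits on further improvement).**

**(a)** For every $\beta\in(\frac12,1)$, there is a problem satisfying (S), with compact $X\subset\mathbb R^3$, such that $\|x_i^\bullet-x^\star\|=\Theta(\alpha^\beta)$ as $\alpha\to0$.

**(b)** The $C^2$ condition in (A) cannot simply be dropped from Theorem 1, even if every $f_i$ is convex.

Part (a) answers the question of [7]: no exponent above $1/2$ holds in general. So $\varepsilon=\sqrt\alpha$ is the natural target for general constraint sets, and there Theorem 2 saves a factor of order $\log(1/\alpha)$. Part (b) and Theorem 1 together answer [1, Remark 4].

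**Scope and credit.** The optimality claims concern iteration (1) with fixed $\alpha$ and schedules chosen in advance. They do not cover methods with extra state, such as EXTRA or gradient tracking. Geometric growth of sample sizes comes from centralized optimization [8]. The penalty view of DGD is from [9], and randomly timed communication rounds are used in [10].

## 3. One-step estimates

Let $F(x)=\sum_if_i(x_i)$, $\Lambda=(I-C)\otimes I_d$ and $|x|_\Lambda^2=\langle x,\Lambda x\rangle$. We identify $x^\star$ with $(x^\star,\dots,x^\star)$. Let $\Lambda_z$ be the Laplacian with edge weights $C_{ij}z_iz_j$, and let $Z=\operatorname{diag}(z)\otimes I_d$. One step of (1) is
$$x^+=P_{X^N}\big(x-\Lambda_zx-\tfrac\alpha pZ\nabla F(x)\big).$$
We have $0\preceq\Lambda_z\preceq\Lambda\preceq(1-\theta)I$, $\mathbb E\Lambda_z=p^2\Lambda$ and $\mathbb EZ=pI$. By Young's inequality, for all $x,w$,
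$$\|\Lambda_zx+w\|^2\le\frac{\|\Lambda_zx\|^2}{1-\theta}+\frac{\|w\|^2}\theta\le\langle x,\Lambda_zx\rangle+\frac{\|w\|^2}\theta.\tag{3}$$

Throughout this section, assume (S) or (A). Put
$$H=\frac{3L}{\sqrt\gamma},\qquad \sigma^2=\sum_i\|\nabla f_i(x^\star)-\nabla f(x^\star)\|^2.$$

**Lemma 4.** There is a nondecreasing function $\omega$, with $\omega(r)\to\omega(0)=0$ as $r\to0$, such that for all $a,y\in\mathbb R^{Nd}$,
$$\langle y,\nabla F(a+y)-\nabla F(a)\rangle\ge\big(\mu-\omega(\|a-x^\star\|)\big)\|y\|^2-H\|y\|\,|y|_\Lambda.$$

*Proof.* Under (S), take $\omega=0$. Under (A), let $\omega(r)$ be the supremum of
$$\frac{\|\nabla f_i(v+w)-\nabla f_i(v)-\nabla f_i(x^\star+w)+\nabla f_i(x^\star)\|}{\|w\|}$$
over $i$, $\|v-x^\star\|\le r$ and $w\ne0$. If $\|w\|\ge\sqrt r$, the ratio is at most $2L\sqrt r$. If $\|w\|\le\sqrt r$, it tends to zero uniformly as $r\to0$, by continuity of the Hessians at $x^\star$.

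Write $y=\hat y+\tilde y$, where every block of $\hat y$ is the mean of the blocks of $y$. Put $D_a(y)=\nabla F(a+y)-\nabla F(a)$. Then
$$\langle y,D_a(y)\rangle=\langle\tilde y,D_a(y)\rangle+\langle\hat y,D_a(y)-D_a(\hat y)\rangle+\langle\hat y,D_a(\hat y)-D_{x^\star}(\hat y)\rangle+\langle\hat y,D_{x^\star}(\hat y)\rangle.$$
The first two terms are each at least $-L\|y\|\|\tilde y\|$. The third is at least $-\omega(\|a-x^\star\|)\|y\|^2$. By strong convexity of $f$, the fourth is at least $\mu\|\hat y\|^2\ge\mu\|y\|^2-L\|y\|\|\tilde y\|$. Finally, $\|\tilde y\|\le|y|_\Lambda/\sqrt\gamma$. ∎

**Lemma 5.** If $\alpha H^2\le\mu$, then $T$ has a fixed point, and every fixed point satisfies
$$|x^\bullet|_\Lambda^2\le\frac{4\alpha^2\sigma^2}\gamma,\qquad\|x^\bullet-x^\star\|^2\le\frac{\alpha\sigma^2}{\mu\gamma}.$$

*Proof.* Let $\Psi=\alpha F+\frac12|\cdot|_\Lambda^2$, so that $Tx=P_{X^N}(x-\nabla\Psi(x))$. Lemma 4 at $a=x^\star$ and Young's inequality give
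$$\langle y,\nabla\Psi(x^\star+y)-\nabla\Psi(x^\star)\rangle\ge\tfrac12\big(\alpha\mu\|y\|^2+|y|_\Lambda^2\big).\tag{4}$$
Integrating along rays shows that $\Psi$ is coercive. It therefore has a minimizer on $X^N$, which is a fixed point of $T$.

For any fixed point, put $y=x^\bullet-x^\star$. Then $\langle y,\nabla\Psi(x^\bullet)\rangle\le0$ and $\langle y_i,\nabla f(x^\star)\rangle\ge0$. The vectors $\nabla f_i(x^\star)-\nabla f(x^\star)$ sum to zero, so $\langle y,\nabla\Psi(x^\star)\rangle\ge-\alpha\sigma|y|_\Lambda/\sqrt\gamma$. Now (4) gives
$$\alpha\mu\|y\|^2+|y|_\Lambda^2\le2\alpha\sigma|y|_\Lambda/\sqrt\gamma.$$
Both bounds follow, since $|y|_\Lambda=|x^\bullet|_\Lambda$. ∎

Define
$$B=2H^2+\frac{2L^2}\theta,\qquad V=\frac{20\sigma^2}{\theta\gamma},\qquad m=\mu-\omega\Big(\sigma\sqrt{\tfrac{\alpha}{\mu\gamma}}\Big)-\frac{\alpha B}4.\tag{5}$$
Take $\alpha$ small enough that $\alpha H^2\le\mu$, $m\ge\mu/2$ and $\alpha m\le1/2$.

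**Lemma 6.** Let $x\in X^N$ and $y=x-x^\bullet$. Then
$$\|Tx-x^\bullet\|^2\le(1-2\alpha m)\|y\|^2.\tag{6}$$
Suppose also that the activation probability $p$, possibly random, satisfies $\mathbb Ep^2\ge s$ and $\mathbb E[1/p]\le1/s$ for some $s\in(0,1]$. Then
$$\mathbb E\|x^+-x^\bullet\|^2\le\Big(1-2\alpha m+\frac{B\alpha^2}s\Big)\|y\|^2+\frac{V\alpha^2}s.\tag{7}$$

*Proof.* Put $\Delta=\nabla F(x)-\nabla F(x^\bullet)$. Lemmas 4 and 5 give
$$\langle y,\Delta\rangle\ge(m+\alpha B/4)\|y\|^2-H\|y\||y|_\Lambda.\tag{8}$$
Nonexpansiveness of the projection and (3) give
$$\|Tx-x^\bullet\|^2\le\|y-\Lambda y-\alpha\Delta\|^2\le\|y\|^2-|y|_\Lambda^2-2\alpha\langle y,\Delta\rangle+\alpha^2L^2\|y\|^2/\theta.$$
Insert (8) and use $2\alpha H\|y\||y|_\Lambda-|y|_\Lambda^2\le\alpha^2H^2\|y\|^2$. This proves (6).

The vector $n=-\Lambda x^\bullet-\alpha\nabla F(x^\bullet)$ lies in the normal cone of $X^N$ at $x^\bullet$. That cone is a product of cones, so $x^\bullet=P_{X^N}(x^\bullet+Zn/p)$ for every $z$. Hence
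$$\|x^+-x^\bullet\|\le\|y-\Lambda_zx-Zv/p\|,\qquad v=\alpha\Delta-\Lambda x^\bullet.$$
Put $\mathcal E=|x^\bullet|_\Lambda^2$, and note that $|x|_\Lambda^2-2\langle y,\Lambda x\rangle=\mathcal E-|y|_\Lambda^2$. Square the last display, apply (3), and average over $z$:
$$\mathbb E_z\|x^+-x^\bullet\|^2\le\|y\|^2-2\langle y,v\rangle+p^2(\mathcal E-|y|_\Lambda^2)+\frac{\|v\|^2}{\theta p}.$$
Now average over $p$. By (8),
$$\begin{aligned}-2\langle y,v\rangle-s|y|_\Lambda^2&\le-2\alpha m\|y\|^2+2\big(\alpha H\|y\|+\sqrt{\mathcal E}\big)|y|_\Lambda-s|y|_\Lambda^2\\&\le-2\alpha m\|y\|^2+\tfrac2s\big(\alpha^2H^2\|y\|^2+\mathcal E\big).\end{aligned}$$
Also $\|v\|^2\le2\alpha^2L^2\|y\|^2+2\mathcal E$. The terms containing $\mathcal E$ total at most $5\mathcal E/(\theta s)$, which is at most $V\alpha^2/s$ by Lemma 5. This proves (7). ∎

## 4. Proof of Theorem 1

**Contraction.** In each case there is a norm $\|\cdot\|_*$ and a fixed point with $\|Tx-x^\bullet\|_*\le\rho\|x-x^\bullet\|_*$ on $X^N$. This also gives uniqueness.

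- In case 1, $\frac12\|x\|^2-\Psi(x)$ is convex and $(1-\alpha\mu)$-smooth. Its gradient is thus $\rho$-Lipschitz, and so is $T$.
- In case 2, use Lemma 5 and (6).
- In case 3, the argument of case 1 shows that $v\mapsto C_{ii}v-\alpha\nabla f_i(v)$ is $(C_{ii}-\alpha\mu)$-Lipschitz. So $T$ is $\rho$-Lipschitz in the norm $\max_i\|x_i\|$.

In cases 1 and 3 the fixed point exists by Banach's theorem.

**(a)** Let $r_k=\|x^k-x^\bullet\|_*$ and $\underline p=\inf p_k$. The gradients grow at most linearly, and $1/p_k-1\le u_k/\underline p$. So there is a constant $c$ such that $r_{k+1}\le c(1+r_k)$ always, and
$$r_{k+1}\le\rho r_k+cu_k(1+r_k)\quad\text{if all nodes are active.}\tag{9}$$
By the mean value theorem, the $q$th power of the right side of (9) is at most $\rho^qr_k^q+qc(1+c)^{q-1}u_k(1+r_k)^q$.

The event that some node is idle is independent of $r_k$ and has probability at most $Nu_k$. Thus $a_k=\mathbb Er_k^q$ satisfies
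$$a_{k+1}\le\rho^qa_k+c'u_k(1+a_k).$$
Since $u_k\to0$, the sequence $a_k$ is bounded. Hence $a_{k+1}\le\rho^qa_k+c''u_k$, which gives (a).

**(b)** By the Borel–Cantelli lemma, almost surely (9) holds for all large $k$. Apply the last two steps of (a) pathwise, with $q=1$.

**(c)** Sufficiency follows from (a) and (b). For necessity, let $d_0=\|x_i^\bullet-x_j^\bullet\|$. Choose $0<c_0\le C_{ij}d_0/4$ so that the ball of radius $c_0$ about $x_i^\bullet$ lies in $X$.

Suppose that $\|x^k-x^\bullet\|<c_0$. Compare two activation patterns: all nodes active, and all nodes except $j$ active. The two points that node $i$ projects differ by $C_{ij}\|x_i^k-x_j^k\|\ge2c_0$. So one of them is at distance at least $c_0$ from $x_i^\bullet$. The same holds for its projection, which is either the point itself or a boundary point of $X$.

Each pattern has probability at least $\underline p^Nu_k$. Therefore, on the event $\{\|x^k-x^\bullet\|<c_0\}$,
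$$\mathbb P\big(\|x^{k+1}-x^\bullet\|\ge c_0\mid x^0,\dots,x^k\big)\ge\underline p^Nu_k.$$

If $x^k\to x^\bullet$ in probability, then $\mathbb P(\|x^{k+1}-x^\bullet\|\ge c_0)\ge\underline p^Nu_k/2$ for large $k$. This gives $u_k\to0$ and the lower bound on moments.

If $\sum u_k=\infty$, then for every $n$ the probability of staying within $c_0$ from time $n$ onward is at most $\prod_{k\ge n}(1-\underline p^Nu_k)=0$. So convergence to $x^\bullet$ has probability zero. ∎

## 5. Proof of Theorem 2(a)

Put $R=\|x^0-x^\star\|+1$. By Lemma 5, $\|x^0-x^\bullet\|\le R$ for small $\alpha$. Define
$$Q=2R^2+\frac{16V}\mu,\quad\chi=\frac{Q\alpha}{\varepsilon^2},\quad\tau^2=\max\Big\{\alpha,\frac{\varepsilon^2}Q\Big\},\quad K_1=\Big\lceil\frac{\log(1/\tau)}{\alpha m}\Big\rceil.$$

**First phase.** For $k<K_1$, let $s_k=(\alpha/\tau)e^{\alpha mk}$. Then $s_k\le\alpha/\tau^2=\min\{1,\chi\}$. Independently for each $k$, choose $p_k=1$ with probability $s_k$, and $p_k=s_k$ otherwise. This gives
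$$\mathbb Ep_k^2\ge s_k,\qquad\mathbb E[1/p_k]\le1/s_k,\qquad\mathbb Ep_k\le2s_k.$$
Summing geometric series over $k<K_1$, and using $1-e^{-t}\ge t/2$ on $[0,1]$, we get
$$\sum\frac{\alpha^2}{s_k}\le\frac{2\tau}m,\qquad\sum e^{-2\alpha m(K_1-1-k)}\frac{\alpha^2}{s_k}\le\frac{4\tau^2}m,\qquad\sum s_k\le\frac{2\min\{1,\chi\}}{\alpha m}.$$
Since $\tau\to0$, we may assume $e^{2B\tau/m}\le2$. Iterating (7), with $1+t\le e^t$, yields
$$\mathbb E\|x^{K_1}-x^\bullet\|^2\le e^{2B\tau/m}\Big(\tau^2R^2+\frac{4V\tau^2}m\Big)\le Q\tau^2.$$
This phase costs at most $4\min\{1,\chi\}/(\alpha m)$.

**Second phase.** If $\chi\le1$, then $Q\tau^2=\varepsilon^2$ and we stop. Otherwise $Q\tau^2=\chi\varepsilon^2$. In that case we run $\lceil\log\chi/(2\alpha m)\rceil$ more steps with $p_k=1$. By (6), the mean square error is then at most $\varepsilon^2$.

In both cases $K\le\log(\sqrt Q/\varepsilon)/(\alpha m)+2$. The total cost is at most $8\chi/(2\alpha m)$ if $\chi\le1$, and at most $(9+\log\chi)/(2\alpha m)$ if $\chi>1$. Both are at most $\log(1+e^9\chi)/(2\alpha m)$; the first uses concavity of the logarithm. Since $m\to\mu$, the claim holds with $c_+=e^9Q$.

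Finally, suppose $\varepsilon^2\le\alpha$. Then $\chi>1$ and $\tau=\sqrt\alpha$. The deterministic choice $p_k=\sqrt{s_k}$ also satisfies the hypotheses of (7), and $\sum_{k<K_1}\sqrt{s_k}\le4/(\alpha m)$. The same bounds follow, and the resulting schedule is (2). ∎

## 6. Proof of Theorem 2(b)

Rescale so that $\mu=1$, and put $\rho=1-\alpha$. First fix a deterministic schedule, with cost $P=\sum_{k<K}p_k$. No constant below depends on the schedule.

Let $g^k=x^k-b=\nabla F(x^k)$ and $G_k=\mathbb E\|g^k\|^2$. Let $\bar x^k$ be the mean of the blocks of $x^k$, and let $v_k=\mathbb E\|\bar x^k-x^\star\|^2$. The block mean of $x^\bullet$ is $x^\star$, so $\mathbb E\|x^K-x^\bullet\|^2\ge Nv_K$. Averaging (1) over the nodes gives
$$v_{k+1}=\rho^2v_k+\frac{\alpha^2}{N^2}\,\frac{u_kG_k}{p_k}.\tag{10}$$
A schedule could try to make the last term small by letting each node approach its own minimizer. The next three steps rule this out.

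**Step 1: a recursion for $G_k$.** We drop the index $k$. Since $Z\Lambda_z=\Lambda_z$,
$$G^+=\Big(1-2\alpha+\frac{\alpha^2}p\Big)G-2p(p-\alpha)\,\mathbb E\langle g,\Lambda x\rangle+\mathbb E\|\Lambda_zx\|^2.$$
Let $\lambda_*$ be the least positive eigenvalue among the finitely many matrices $\Lambda_z$, and let $W^2=\mathbb E|x|_\Lambda^2$. The last term is at least $\lambda_*p^2W^2$. The middle term has absolute value at most
$$2p|p-\alpha|\sqrt G\,W\le\frac{\lambda_*}2p^2W^2+\frac2{\lambda_*}(p^2+\alpha^2)G.$$
Moreover $W\ge|b|_\Lambda-\sqrt G$, and $|b|_\Lambda>0$. So there are constants $\Gamma_1,c_0>0$ such that, for $\alpha\le\lambda_*/2$,
$$G\le\Gamma_1\quad\Longrightarrow\quad G^+\ge(1-3\alpha+\alpha^2/p)G+c_0p^2.$$

If $p\le1/2$, then $G^+\ge G/2$, because idle nodes do not move.

To treat $p>1/2$, choose a unit eigenvector $\phi$ of $\Lambda$ with eigenvalue $\lambda>0$ and $\beta=\langle\phi,b\rangle>0$. The numbers $t_k=\langle\phi,\mathbb Ex^k\rangle$ satisfy
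$$t_0=0,\qquad t_{k+1}=(\rho-\lambda p_k^2)t_k+\alpha\beta.$$
For $\alpha\le\theta$, induction gives $0\le t_k\le\beta$, and then $\beta-t_{k+1}\ge\lambda p_k^2\beta$. Thus $p>1/2$ implies $G^+\ge\lambda^2\beta^2/16$.

Put $\Gamma=\min\{1,\Gamma_1/2,\lambda^2\beta^2/16\}$ and $h_k=\min\{G_k,\Gamma\}$. Then $h_0=\Gamma$, because $G_0\ge\beta^2$. We have shown that
$$h_{k+1}\ge\min\big\{\Gamma,\ (1-3\alpha+\alpha^2/p_k)h_k+c_0p_k^2\big\},\qquad h_{k+1}=\Gamma\ \text{ if }p_k>\tfrac12.\tag{11}$$

**Step 2: a uniform lower bound.** Let $c_1=c_0/27$. For small $\alpha$, we have $h_k\ge c_1\alpha$ for all $k$, by induction. If $p_k\le\alpha/3$, the coefficient of $h_k$ in (11) is at least $1$. Otherwise $c_0p_k^2\ge3c_1\alpha^2$, so $(1-3\alpha)c_1\alpha+c_0p_k^2\ge c_1\alpha$.

**Step 3: the potential $1/h_k$.** Let $\alpha\le1/6$. Considering $p_k>1/2$ and $p_k\le1/2$ separately in (11), and using Step 2, we get
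$$1/h_{k+1}\le1/h_k+12u_k/c_1.$$
Choose $J\ge2/\Gamma$ with $c_0J^2\ge2+3/c_1$. Call $k$ *fast* if $p_k\ge Jh_k$, and *slow* otherwise. At a fast index $h_k\le\Gamma/2$, and (11) with Step 2 gives $h_{k+1}\ge h_k+2h_k^2$. Hence $1/h_{k+1}\le1/h_k-1$.

Sum these bounds over an interval $I$ of indices. The number of fast indices in $I$ is at most
$$\frac1{c_1\alpha}+\frac{12}{c_1}\sum_{k\in I\text{ slow}}u_k.$$
At a slow index, $1<JG_k/p_k$. So, with $c_2=J(1+12/c_1)$,
$$\sum_{k\in I}u_k\le\frac1{c_1\alpha}+c_2\sum_{k\in I}\frac{u_kG_k}{p_k}.\tag{12}$$

**Step 4: conclusion.** Let $n=\lceil P+2/(c_1\alpha)\rceil$. Then $\rho^{2n}$ is at least a positive constant times $\rho^{2P}$.

If $n>K$, then (10) gives $v_K\ge\rho^{2n}v_0$, where $v_0>0$. If $n\le K$, let $I$ consist of the last $n$ indices. Then $\sum_Iu_k\ge n-P\ge2/(c_1\alpha)$, and (10) and (12) give
$$v_K\ge\frac{\alpha\rho^{2n}}{N^2c_1c_2}.$$
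In both cases $\mathbb E\|x^K-x^\bullet\|^2\ge c_-\alpha\rho^{2P}$ for a constant $c_->0$.

For a random schedule, condition on the schedule and use $\mathbb E\rho^{2P}\ge\rho^{2\mathbb EP}$. Taking logarithms completes the proof. ∎

## 7. Proof of Theorem 2(c)

Take $N=2$, $X=\mathbb R$, $C_{12}=1/4$, $x^0=(-1,0)$, and
$$f_1(x)=\tfrac14x^2+x,\qquad f_2(x)=\tfrac34x^2-x.$$
Let $\kappa=10^{-3}$, $\alpha\le\kappa^2$, $\rho=1-\alpha$ and $\ell=-\log\rho$. First fix a deterministic schedule, with cost $P$ and error $r^2=\mathbb E\|x^K-x^\bullet\|^2$.

**Step 1: the mean iterates.** Write $\mathbb Ex^k=(-M_k-D_k,\,-M_k+D_k)$. Then $M_0=D_0=1/2$, and
$$M_{k+1}=\rho M_k+\tfrac\alpha2D_k,\qquad D_{k+1}=(\rho-\tfrac12p_k^2)D_k+\tfrac\alpha2M_k+\alpha.$$
By induction $M_k,D_k\in[0,2]$, so $D_{k+1}\le\rho D_k+2\alpha$. Consequently
$$D_{k+1}^2-8M_{k+1}\le\rho(D_k^2-8M_k)+4\alpha^2,$$
which gives $D_k^2\le8M_k+4\alpha$ for all $k$.

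The fixed point has coordinates $D^\bullet=\alpha/(\frac12+\frac34\alpha)$ and $M^\bullet=D^\bullet/2\le\alpha$. The differences $M'_k=M_k-M^\bullet$ and $D'_k=D_k-D^\bullet$ satisfy
$$M'_{k+1}=\rho M'_k+\tfrac\alpha2D'_k,\qquad D'_{k+1}=(\rho-\tfrac12p_k^2)D'_k+\tfrac\alpha2M'_k+\tfrac12(1-p_k^2)D^\bullet.$$
Both stay nonnegative. Hence $r\ge M'_K\ge\rho^{K-k}M'_k$, and in particular $r\ge\rho^K/4$.

Call an index $k<K$ *late* if $\rho^{K-k}\ge r/\kappa$. At a late index, $M_k\le2\kappa$ and $D_k^2\le0.02$. Therefore
$$\mathbb Ef_1'(x_1^k)\ge\tfrac12,\qquad\mathbb Ef_2'(x_2^k)\le-\tfrac12.\tag{13}$$

**Step 2: a variance bound.** Let $Y=(x_1^K+x_2^K)/2$. Its conditional expectation given $z^0,\dots,z^k$ is $w^\top x^{k+1}$ plus a constant, where
$$w=A_{k+1}\cdots A_{K-1}(\tfrac12,\tfrac12)^\top,\qquad A_t=I-p_t^2\Lambda-\alpha\operatorname{diag}(\tfrac12,\tfrac32).$$
Each $A_t$ has nonnegative entries. In the coordinates $(a,b)=(w_1+w_2,\,w_1-w_2)$, it acts as
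$$(a,b)\mapsto\big(\rho a+\tfrac\alpha2b,\ (\rho-\tfrac12p_t^2)b+\tfrac\alpha2a\big).$$
So $w_1,w_2\ge0$ and $w_1+w_2\ge\rho^{K-1-k}$.

The variables $S_k=z_1^k-z_2^k$ are independent and centered, with variance $2p_ku_k$. Since $z_1^kz_2^kS_k=0$, the communication term does not contribute to $\mathbb E[YS_k]$. At a late index, (13) gives
$$-\mathbb E[YS_k]=\alpha u_k\big(w_1\mathbb Ef_1'(x_1^k)-w_2\mathbb Ef_2'(x_2^k)\big)\ge\tfrac12\alpha u_k\rho^{K-k}.$$
Bessel's inequality, applied to the $S_k$ with $u_k>0$, yields
$$r^2\ge2\operatorname{Var}Y\ge\frac{\alpha^2}4\sum_{k\text{ late}}\rho^{2(K-k)}\frac{u_k}{p_k}.\tag{14}$$

**Step 3: conclusion.** Let $n=\lceil P+1/\alpha\rceil$, so that $\rho^n\ge e^{-\ell P}/3$. We claim that
$$P\ge\frac1{2\ell}\log\Big(1+\frac\alpha{36r^2}\Big)-\kappa^{-2}.\tag{15}$$
If $r^2>\kappa^2/18$, the right side is negative, because $\ell\ge\alpha$. So assume $r^2\le\kappa^2/18$.

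If $\rho^n<r/\kappa$, then $e^{2\ell P}\ge\kappa^2/(9r^2)\ge1+\alpha/(36r^2)$, and (15) holds.

Otherwise $\rho^n\ge r/\kappa>\rho^K$. Then $n<K$, and the last $n$ indices are late. By the Cauchy–Schwarz inequality, over these indices
$$\sum\frac{u_k}{p_k}\ge\frac{n^2}P-n\ge\frac1\alpha\Big(1+\frac1{\alpha P}\Big).$$
Using (14) and $1/(1-e^{-t})\le1+1/t$, we obtain
$$r^2\ge\frac\alpha{36}e^{-2\ell P}\Big(1+\frac1{\alpha P}\Big)\ge\frac{\alpha}{36(e^{2\ell P}-1)}.$$
This proves (15).

The right side of (15) is convex and decreasing in $r^2$. By Jensen's inequality, it bounds the expected cost of every random schedule of accuracy $\varepsilon$, with $\varepsilon$ in place of $r$. As $\alpha,\varepsilon\to0$, its first term tends to infinity and $\ell/\alpha\to1$. This gives (c). ∎

## 8. Proof of Proposition 3

Both examples have $N=2$ and $C_{12}=1/4$.

**(a)** Choose $\eta>0$ with $\beta=(1+\eta)/(2+\eta)$. Define
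$$\mathcal K=\{(s,t,r):t,r\ge0,\ |s|^{1+\eta}\le rt^\eta\},\qquad f_{1,2}(s,t,r)=\tfrac12(s^2+t^2+r^2)+r\mp s.$$
The set $\mathcal K$ is closed, and it is convex because weighted geometric means are concave.

First let $X=\mathcal K$, so that $x^\star=0$. The point $x^\bullet$ is the unique minimizer of $\Psi$ on $X^2$. By symmetry it has the form $((s,t,r),(-s,t,r))$, where $(s,t,r)$ minimizes
$$\tfrac12(s^2+t^2+r^2)+r-s+\frac{s^2}{4\alpha}$$
over $\mathcal K$.

At the feasible point $(\alpha,\alpha^\beta,\alpha^{2\beta})$ this function equals $-\frac34\alpha+o(\alpha)$. So for small $\alpha$ the minimizer satisfies $r-s+s^2/(4\alpha)\le-\alpha/2$. It follows that $\alpha/2\le s\le4\alpha$, $0<r\le4\alpha$ and $t>0$.

The function is increasing in $r$, so $r=s^{1+\eta}t^{-\eta}$. Substituting this and differentiating in $t$ gives
$$t^{2+\eta}=\eta(1+r)s^{1+\eta}.$$
Hence $t=\Theta(\alpha^\beta)$, while $s$ and $r$ are $O(\alpha)$. Since $x^\bullet\to0$, intersecting $\mathcal K$ with the closed unit ball changes nothing for small $\alpha$.

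**(b)** Let $X=[-1,1]$, let $0<\alpha\le1/4$, and take
$$f_1(x)=x+\max\{x,0\}^2,\qquad f_2(x)=-x+\min\{x,0\}^2.$$
Both functions are convex with Lipschitz gradients, and $f(x)=x^2/2$.

On the region $x_1\le0\le x_2$, a DGD step preserves the mean and sends $D=(x_2-x_1)/2$ to $D/2+\alpha$. From $(0,0)$, DGD therefore converges to $(-2\alpha,2\alpha)$.

Now take $p_0=1/2$ and $p_k=1$ for $k\ge1$. With probability $1/4$, only node 1 is active at the first step, so $x^1=(-2\alpha,0)$. The iterates then converge to $(-3\alpha,\alpha)$. Both trajectories stay in the stated region and inside $X^2$. Thus (1) does not converge to the DGD limit, even in probability. ∎

## References

1. D. Jakovetić, D. Bajović, N. Krejić, N. Krklec Jerinkić. *Distributed gradient methods with variable number of working nodes.* arXiv:1504.04049.
2. N. Krklec Jerinkić, D. Jakovetić, N. Krejić, D. Bajović. *Distributed second order methods with increasing number of working nodes.* arXiv:1709.01307.
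3. S. Zehtabi, D.-J. Han, R. Parasnis, S. Hosseinalipour, C. G. Brinton. *Decentralized sporadic federated learning: a unified algorithmic framework with convergence guarantees.* arXiv:2402.03448.
4. E. G. Larsson, N. Michelusi. *Unified analysis of decentralized gradient descent: a contraction mapping framework.* arXiv:2503.14353.
5. N. Michelusi. *Decentralized gradient descent: bottleneck regimes and budget complexity.* arXiv:2607.12172.
6. W. Choi. *A tight bound on the stepsize of the decentralized gradient descent.* arXiv:2303.05755.
7. W. Choi, J. Kim. *On the convergence analysis of the decentralized projected gradient descent method.* arXiv:2303.08412.
8. M. P. Friedlander, M. Schmidt. *Hybrid deterministic-stochastic methods for data fitting.* SIAM J. Sci. Comput. 34, 2012.
9. D. Jakovetić, J. M. F. Moura, J. Xavier. *Distributed Nesterov-like gradient algorithms.* IEEE Conference on Decision and Control, 2012.
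10. F. Hanzely, P. Richtárik. *Federated learning of a mixture of global and local models.* arXiv:2002.05516.
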